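\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newcommand{\myemph}[1]{\textbf{#1}}
\newcommand{\tensor}{\otimes}
\newcommand{\cocomp}{{\star}}
\newcommand{\meet}{{\wedge}}
\newcommand{\join}{{\vee}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\simplex}{\mathbf{\Delta}}
\newcommand{\dbl}{\textnormal{\textbf{Dbl}}}
\newcommand{\cat}{\textnormal{\textbf{Cat}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cosk}{cosk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
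\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[representable intervals and lattices]{strict and weak intervals are representable exactly when they are lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warren has shown that a cocommutative strict interval in a symmetric monoidal closed category induces a finitely bicomplete 2-category if and only if it has a meet, a join and injective boundaries. We replace the last condition by a single equation and deduce that such an interval is representable exactly when it is a lattice. The equation is automatic in the cartesian case, but not in general. We then remove strictness. An interval in a symmetric monoidal closed $\infty$-category, given with no coassociativity or higher coherence, is representable if and only if it is cocommutative and a lattice in the homotopy category.
\end{abstract}
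\maketitle

\section*{Introduction}

A natural transformation is a homotopy parametrized by the arrow category $\mathbf{2}$, and the 2-category structure of $\cat$ can be recovered from the way in which $\mathbf{2}$ is subdivided. Warren \cite{Warren} studied the same construction for an arbitrary \emph{strict interval} $I$ in a symmetric monoidal closed category $\EE$, that is, a cocategory whose object of coobjects is the unit $U$. The construction yields a 2-category when the diagonal of $I$ is cocommutative, and $I$ is called \emph{representable} if this 2-category is finitely bicomplete. The main theorem of \cite{Warren} says that this happens if and only if $I$ has a meet and a join and has \emph{injective boundaries}: every map out of $I\tensor I$ is determined by its four sides.

This criterion has two limitations. The first is that it is not equational. Representability amounts to the existence and uniqueness of fillers for commutative squares, and injectivity of boundaries is the whole uniqueness half of that statement. The second is that it is confined to strict intervals, and so does not apply to the simplicial interval in quasi-categories. Weak intervals are proposed in the introduction of \cite{Warren} as a subject for later work.

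We remove both limitations. Theorem \ref{theorem:strict} replaces injectivity of boundaries by the one equation
\begin{align*}
  i\circ\meet & = i\tensor i,
\end{align*}
where $i\colon I\to U$ is the coidentity. It follows that a cocommutative strict interval is representable if and only if it is a lattice with its endpoints as bottom and top. If $U$ is terminal or $I$ is invertible, then the equation holds automatically, so injectivity of boundaries can simply be deleted from Warren's theorem. In general it cannot be deleted (Proposition \ref{prop:defect}).

Our main theorem (Theorem \ref{theorem:weak}) is that the same criterion holds for weak intervals in a symmetric monoidal closed $\infty$-category, and that it need only be checked in the homotopy category. We assume that cocomposition is counital up to homotopy, but not that it is coassociative. From finitely many unrelated homotopies we obtain a coherent cocategory structure on $I$, together with a symmetric monoidal structure on its realization functor. This gives an enrichment of $\EE$ in Segal spaces with finite tensors and cotensors.

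The arrays of squares in our proofs are adapted from the calculus of connections of Brown and Spencer \cite{BS} and Brown and Mosa \cite{BM}, which also underlies Warren's proof. Homotopy coherent versions of that calculus, for a given double $\infty$-category, are due to Ruit \cite{Ruit} and to Loubaton and Ruit \cite{LR}. Coherent cocategories serve as intervals in the work of To\"en \cite{Toen}. The idea that lattice operations on an interval force coherence of composition appears in Riehl and Shulman \cite{RS} and in de Jong, Kraus and Ljungstr\"om \cite{JKL}. There the product is cartesian and the interval is strictly a lattice from the outset. For additive $\EE$, our criterion reduces to the condition defining an idempotent object, for which automatic coherence is a theorem of Lurie \cite[\S4.8.2]{HA} (see Example \ref{example:additive}).

The paper is arranged as follows. Section \ref{section:strict} treats strict intervals by elementary means. Section \ref{section:sharp} shows that none of the conditions in the resulting criterion can be omitted. Section \ref{section:weak} introduces weak intervals and proves the main theorem.

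\subsection*{Notation and conventions}

The letter $\EE$ denotes a symmetric monoidal closed category with finite limits and colimits or, in Section \ref{section:weak}, an $\infty$-category of the same kind. Its unit is $U$, its symmetry is $\tau$ and its internal hom is $[A,B]$. We suppress associativity and unit constraints and write composition of maps by juxtaposition. A map out of a pushout with components $h$ and $k$ is written $[h,k]$. The poset $\{0<\dots<n\}$ is $[n]$, and the category of these posets is $\simplex$.

\section{Strict intervals}\label{section:strict}

We first recall what we need from \cite{Warren}. We then isolate the obstruction to representability for an interval which has a meet and a join.

\subsection{Squares, meets and joins}

A \myemph{strict interval} is an object $I$ with maps
\begin{align*}
  \bot,\top\colon U\to I,\qquad i\colon I\to U,\qquad \cocomp\colon I\to I_{2}=I+_{U}I,
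\end{align*}
where the pushout identifies $\top$ in the first copy with $\bot$ in the second. It is required that $i\bot=1_{U}=i\top$, that $\cocomp$ take $\bot$ and $\top$ to the initial and final endpoints of $I_{2}$, that the counit laws
\begin{align}\label{eq:counit}
  [\bot i,1_{I}]\cocomp = 1_{I} = [1_{I},\top i]\cocomp
\end{align}
hold, and that $\cocomp$ be coassociative. We call maps $U\to A$ \myemph{points} of $A$ and maps $I\to A$ \myemph{arrows} of $A$. They form a category, with composition $g\cdot f=[f,g]\cocomp$ and with the \myemph{constant} arrows $xi$ as identities.

More generally, a 2-cell between maps $A\to B$ is a map $\varphi\colon A\tensor I\to B$. We write $\psi\cdot\varphi$ for vertical composition, and $k\varphi$ and $\varphi*h=\varphi(h\tensor I)$ for the two whiskerings. The \myemph{diagonal} of $I$ is
\begin{align}\label{eq:diagonal}
  \Delta=[\bot\tensor I,I\tensor\top]\cocomp\colon I\to I\tensor I,
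\end{align}
and $I$ is \myemph{cocommutative} if $\Delta=\tau\Delta$. By \cite[Theorem 1.12]{Warren}, this is exactly the condition for the 2-cells to make $\EE$ a 2-category. It always holds when $\tensor$ is cartesian. A cocommutative strict interval is \myemph{representable} if this 2-category has cotensors with $\mathbf{2}$ or, equivalently, is finitely bicomplete.

A \myemph{square} in $A$ is a map $\varphi\colon I\tensor I\to A$. Its \myemph{boundary} is the quadruple $(f,g,a,b)$ of its restrictions along $I\tensor\bot$, $I\tensor\top$, $\bot\tensor I$ and $\top\tensor I$:
\begin{align*}
  \xymatrix{\bullet\ar[r]^{f}\ar[d]_{a}\ar@{}[dr]|{\varphi} & \bullet\ar[d]^{b}\\
  \bullet\ar[r]_{g} & \bullet}
\end{align*}
Thus $\varphi$ is a 2-cell $f\Rightarrow g$ with $\varphi*\bot=a$ and $\varphi*\top=b$. Squares form a double category, with vertical composition induced by $I\tensor\cocomp$ and horizontal composition by $\cocomp\tensor I$. Since $\varphi\Delta=g\cdot a$ and $\varphi\tau\Delta=b\cdot f$, cocommutativity says that the boundary of every square commutes.

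\begin{definition}\label{def:meet}
  A \myemph{meet} is a square $\meet$ in $I$ with boundary $(\bot i,1_{I},\bot i,1_{I})$. A \myemph{join} is a square $\join$ in $I$ with boundary $(1_{I},\top i,1_{I},\top i)$. A meet or join $m$ is \myemph{normal} if $im=i\tensor i$. We say that $I$ \myemph{is a lattice} if it has a meet and a join which are associative and commutative and satisfy the idempotent and absorption laws, variables being repeated by $\Delta$ and discarded by $i$.
\end{definition}

These are the unital lattices of \cite[Appendix A]{Warren}. The following theorem collects Section 2.1, Proposition 2.6 and Theorem 2.10 of that paper.

\begin{theorem}[Warren]\label{theorem:warren}
  For a cocommutative strict interval $I$, the following are equivalent:
  \begin{enumerate}
  \item $I$ is representable.
  \item In every object, each quadruple $(f,g,a,b)$ with $g\cdot a=b\cdot f$ is the boundary of exactly one square.
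  \item $I$ has a meet and a join, and any two squares with the same boundary are equal.
  \end{enumerate}
  When these hold, $I$ is a distributive lattice.
\end{theorem}

\subsection{The defect}

For the rest of this section $I$ is a cocommutative strict interval.

\begin{lemma}\label{lemma:associative}
  An associative meet or join is normal.
\end{lemma}
\begin{proof}
  Precomposing $\meet(I\tensor\meet)=\meet(\meet\tensor I)$ with $\bot\tensor I\tensor I$ gives $\bot i\meet=\bot(i\tensor i)$. Now apply $i$. For a join, use $\top$ in place of $\bot$.
\end{proof}

A meet is a 2-cell $\bot i\Rightarrow 1_{I}$ and a join is a 2-cell $1_{I}\Rightarrow\top i$. For a square $\varphi$ with boundary $(f,g,a,b)$, the interchange law therefore gives
\begin{align}\label{eq:natural}
  \varphi\cdot(f\meet)=(g\meet)\cdot(a*i)
  \qquad\text{and}\qquad
  (g\join)\cdot\varphi=(b*i)\cdot(f\join).
\end{align}

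\begin{lemma}\label{lemma:defect}
  If $\meet$ is a meet and $\join$ is a join, then $i\meet=i\join$. This 2-cell $z\colon i\Rightarrow i$ is idempotent and does not depend on the choice of $\meet$ and $\join$.
\end{lemma}
\begin{proof}
  If $\varphi$ is a square in $U$ with all four sides equal to $i$, then (\ref{eq:natural}) reads $\varphi\cdot(i\meet)=i\meet$ and $(i\join)\cdot\varphi=i\join$. Both $i\meet$ and $i\join$ are such squares. Hence $i\meet=(i\join)\cdot(i\meet)=i\join$ for every meet and every join, which proves all the assertions.
\end{proof}

We call $z$ the \myemph{defect} of $I$. The identity 2-cell of $i$ is $i\tensor i$, so the defect is the identity precisely when the meet is normal, and the join is then normal too.

\begin{lemma}\label{lemma:constant_side}
  Suppose that $I$ has a normal meet and a normal join. Then a commutative quadruple $(f,g,a,b)$ with at least one constant member is the boundary of exactly one square.
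\end{lemma}
\begin{proof}
  Suppose $f=xi$. Then $b=g\cdot a$, so $(g\meet)\cdot(a*i)$ has the required boundary. Moreover $f\meet=x(i\tensor i)$ is an identity 2-cell, so by (\ref{eq:natural}) there is no other such square. If $g$ is constant, argue in the same way with the second equation of (\ref{eq:natural}). The other two cases follow by precomposing with $\tau$.
\end{proof}

\subsection{The characterization in the strict case}

\begin{theorem}\label{theorem:strict}
  For a cocommutative strict interval $I$, the following are equivalent:
  \begin{enumerate}
  \item $I$ is representable.
  \item $I$ is a lattice.
  \item $I$ has a meet and a join, and $i\meet=i\tensor i$.
  \item There are adjunctions $\bot\dashv i\dashv\top$ in the 2-category $\EE$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem \ref{theorem:warren}, (1) implies (2), and by Lemma \ref{lemma:associative}, (2) implies (3).

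  Assume (3). The join is normal by Lemma \ref{lemma:defect}. Let $(f,g,a,b)$ be a commutative quadruple with diagonal $d=g\cdot a=b\cdot f$ from $x$ to $y$. By Lemma \ref{lemma:constant_side}, there are unique squares $\varphi_{1}$ and $\varphi_{2}$ with boundaries $(xi,g,a,d)$ and $(f,yi,d,b)$. Their horizontal composite has boundary $(f,g,a,b)$. Given any square $\varphi$ with this boundary, form the composable array
  \begin{align}\label{eq:array}
    \begin{bmatrix} a*i & \varphi\\ g\meet & g\join \end{bmatrix}.
  \end{align}
  The upper row has composite $\varphi$. The composite of the lower row goes from $g$ to $g$ and has constant vertical sides, so it is the identity 2-cell of $g$ by Lemma \ref{lemma:constant_side}. The array therefore has composite $\varphi$. By the same lemma, its columns have composites $\varphi_{1}$ and $\varphi_{2}$. Hence $\varphi$ is the horizontal composite of $\varphi_{1}$ and $\varphi_{2}$, and (1) follows from Theorem \ref{theorem:warren}.

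  If (3) holds, then $\meet*\bot$ and $i\meet$ are identities. These are the triangle identities for an adjunction $\bot\dashv i$ with counit $\meet$ and identity unit. Dually $i\dashv\top$. Conversely, suppose $\bot\dashv i$ has unit $\eta$ and counit $\varepsilon$, and put $\meet=\varepsilon\cdot(\bot\eta*i)\colon\bot i\Rightarrow 1_{I}$. The triangle identities say that $\meet*\bot$ and $i\meet$ are identities. Since the boundary of $\meet$ commutes, its remaining side is $1_{I}$. So $\meet$ is a normal meet, and a join is obtained dually.
\end{proof}

\begin{corollary}\label{cor:terminal}
  If $U$ is terminal, then $I$ is representable if and only if it has a meet and a join. This applies to every strict interval when $\EE$ is cartesian closed.
\end{corollary}

Recall that $I$ is \myemph{invertible} if it is a cogroupoid, in which case all 2-cells are invertible.

\begin{corollary}\label{cor:invertible}
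  If $I$ is invertible, then it is representable if and only if there is a 2-cell $xi\Rightarrow 1_{I}$ for some point $x$ of $I$.
\end{corollary}
\begin{proof}
  A meet is such a 2-cell. Conversely, given $\alpha\colon xi\Rightarrow 1_{I}$, put
  \begin{align*}
    \meet=\alpha\cdot\bigl((\alpha*\bot)^{-1}*i\bigr)
    \qquad\text{and}\qquad
    \join=\bigl((\alpha*\top)*i\bigr)\cdot\alpha^{-1}.
  \end{align*}
  These are 2-cells $\bot i\Rightarrow 1_{I}\Rightarrow\top i$ for which $\meet*\bot$ and $\join*\top$ are identities. As boundaries commute, they are a meet and a join. The defect is an invertible idempotent, hence an identity.
\end{proof}

\section{Sharpness}\label{section:sharp}

The criterion of Theorem \ref{theorem:strict} involves cocommutativity, a meet, a join and normality. The first does not follow from the others. Indeed, the usual interval in chain complexes is not cocommutative \cite[Example 1.15]{Warren}, but it has a normal meet and a normal join, both zero in degree two. We now show that the remaining conditions are needed as well.

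\subsection{An interval with non-trivial defect}

\begin{proposition}\label{prop:defect}
  There is a bicomplete symmetric monoidal closed category with a cocommutative strict interval which has a meet and a join but is not representable.
\end{proposition}
\begin{proof}
  Let $\dbl$ be the cartesian closed category of small double categories. By an identity square we mean an identity for at least one of the two compositions. For a poset $Q$, let $DQ$ be the double category which has $Q$ as both its horizontal and its vertical category and has only identity squares. A double functor $D[n]\to X$ consists of a horizontal and a vertical chain of length $n$ with the same vertices. Hence the $D[n]$ make $J=D[1]$ a strict interval in $\dbl$.

  A \emph{partial double functor} $X\rightharpoonup Y$ is defined like a double functor, except that it may be undefined on some squares. It must be defined on identity squares, and it must be defined on a horizontal or vertical composite exactly when it is defined on both factors. Equivalently, it is a double functor $X\to Y_{+}$. Here $Y_{+}$ is $Y$ with one new square adjoined for each possible boundary, and a composite is new whenever one of its factors is. Let $\CC$ be the essentially small category of finite double categories and partial double functors. The product of double categories makes $\CC$ symmetric monoidal, with $h\times k$ defined at $(\varphi,\psi)$ when both $h\varphi$ and $k\psi$ are defined.

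  The double category $J\times J$ consists of $D([1]\times[1])$ and two further squares. These are $(e_{h},e_{v})$ and $(e_{v},e_{h})$, where $e_{h}$ and $e_{v}$ are the identity squares on the non-trivial horizontal and vertical arrows of $J$. Each of the two can be composed only with units for the composition in question. So every monotone map $[1]\times[1]\to[1]$ gives a partial double functor $J\times J\rightharpoonup J$ which is undefined on exactly these two squares. The four sides $J\to J\times J$ factor through $D([1]\times[1])$. Consequently the maps $\meet$ and $\join$ obtained from $\min$ and $\max$ satisfy the equations for a meet and a join in $\CC$. However, $i\meet\neq i\times i$, because only the latter is everywhere defined.

  It remains to embed $\CC$ suitably. Let $\EE$ be the category of presheaves $F$ on $\CC$ such that, for every $X$, the simplicial set $n\mapsto F(X\times D[n])$ is the nerve of a category. This is a small orthogonality class, so it is reflective and bicomplete. It contains the representables, since
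  \begin{align*}
    \CC(X\times D[n],Y)\cong\dbl\bigl(D[n],[X,Y_{+}]\bigr).
  \end{align*}
  The internal hom for Day convolution is $[G,F](X)=\hom\bigl(G,F(X\times-)\bigr)$, which lies in $\EE$ whenever $F$ does. By Day's reflection theorem \cite{Day}, this implies that $\EE$ is symmetric monoidal closed and that the reflection is strong symmetric monoidal. So the Yoneda embedding $\CC\to\EE$ is fully faithful and strong symmetric monoidal.

  By the definition of $\EE$, the image of $J$ is a strict interval. Its diagonal is the image of the cartesian diagonal of $J$, so it is cocommutative. It has a meet and a join, but $i\meet$ and $i\tensor i$ are distinct squares with the same boundary. By Theorem \ref{theorem:warren} it is not representable.
\end{proof}

\subsection{An interval with a join and no meet}

The next example also shows that an arbitrary 2-cell $\bot i\Rightarrow 1_{I}$ is no substitute for a meet when $I$ is not invertible.

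\begin{proposition}\label{prop:restriction}
  There is a bicomplete cartesian closed category with a strict interval which has injective boundaries, a join and a 2-cell $\bot i\Rightarrow 1_{I}$, but no meet.
\end{proposition}
\begin{proof}
  A \emph{restriction category} \cite{CL} is a category in which each $f\colon x\to y$ is assigned an endomorphism $\bar{f}$ of $x$, so that
  \begin{align*}
    f\bar{f}=f,\qquad \bar{f}\bar{g}=\bar{g}\bar{f},\qquad
    \overline{g\bar{f}}=\bar{g}\bar{f},\qquad \bar{h}f=f\,\overline{hf}
  \end{align*}
  whenever these make sense. It follows that $\overline{hf}=\overline{\bar{h}f}$. Let $\EE$ be the category of small restriction categories and functors preserving restriction. The theory is essentially algebraic, so $\EE$ is bicomplete and the forgetful functor to $\cat$ has a left adjoint $R$.

  Let $\theta\colon F\Rightarrow G$ be any natural transformation between maps $A\to B$ of $\EE$. For $f\colon x\to y$ in $A$, naturality at $f$ and at $\bar{f}$ gives
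  \begin{align}\label{eq:restriction}
    \overline{\theta_{y}\,Ff}=\overline{Gf\,\theta_{x}}
    =\overline{G\bar{f}\,\theta_{x}}=\overline{\theta_{x}\,F\bar{f}}
    =\overline{\theta_{x}}\,F\bar{f}.
  \end{align}
  Therefore $\overline{\theta_{y}}\,Ff=Ff\,\overline{\theta_{x}}\,F\bar{f}=Ff\,\overline{\theta_{x}}$, so the $\overline{\theta_{x}}$ are natural. Thus the maps $A\to B$ and all natural transformations between them form a restriction category $[A,B]$. Evaluation preserves restriction by (\ref{eq:restriction}). The transpose of a map $C\times A\to B$ of $\EE$ takes values in $[A,B]$ and preserves restriction. Hence $\EE$ is cartesian closed.

  Since $R[0]$ is terminal, $I=R[1]$ is a strict interval. It has two objects $\bot$ and $\top$, and its non-identity morphisms are $u\colon\bot\to\top$ and an idempotent $\bar{u}$ with $u\bar{u}=u$. By cartesian closure, the induced 2-cells are the natural transformations. These are determined by their components, so $I$ has injective boundaries. The components $u$ and $1_{\top}$ define a join. A transformation $\bot i\Rightarrow 1_{I}$ has component $u$ at $\top$, and its component $p$ at $\bot$ is subject only to $\bar{u}p=p$. There is thus exactly one, with $p=\bar{u}$, and it is not a meet.
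\end{proof}

Reversing this interval gives one with a meet and no join.

\section{Weak intervals}\label{section:weak}

From now on $\EE$ is a symmetric monoidal closed $\infty$-category with finite limits and colimits, and $h\EE$ is its homotopy category. We use the word ``homotopy'' only for paths in mapping spaces, and fibres are homotopy fibres.

\subsection{The definitions}

\begin{definition}\label{def:weak}
  A \myemph{weak interval} consists of a factorization $U+U\to I\to U$ of the codiagonal and a map $\cocomp\colon I\to I_{2}=I+_{U}I$ under $U+U$, such that the counit laws (\ref{eq:counit}) hold up to homotopy under $U+U$. An \myemph{equivalence} of weak intervals is an equivalence of factorizations which respects $\cocomp$ up to homotopy under $U+U$.
\end{definition}

No coassociativity is required. The basic example is $[1]$ in the $\infty$-category of small $\infty$-categories. The diagonal is again defined by (\ref{eq:diagonal}). Cocommutativity and the notions of Definition \ref{def:meet} are given by equations between maps of tensor powers of $I$, and we always interpret these equations in $h\EE$.

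Let $\FF$ be the closure of the simplices under finite colimits in the $\infty$-category $\mathcal{P}(\simplex)$ of simplicial spaces. It contains the finite simplicial sets, and so is closed under finite products. We identify posets with their nerves. A cosimplicial object $I_{\bullet}$ of $\EE$ extends uniquely to a functor $|-|\colon\FF\to\EE$ preserving finite colimits, and
\begin{align*}
  \Map(|K|,A)\simeq\Map(K,NA),\qquad\text{where }NA=\Map(I_{\bullet},A).
\end{align*}
We call $I_{\bullet}$ a \myemph{coherent interval} if $I_{0}=U$ and every $NA$ is a Segal space. In that case $I_{1}$ is a weak interval, with $\cocomp$ the inner coface.

\begin{definition}\label{def:weak_rep}
  A weak interval is \myemph{representable} if, up to equivalence, it underlies a coherent interval whose realization $|-|\colon(\FF,\times)\to(\EE,\tensor)$ admits the structure of a symmetric monoidal functor.
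\end{definition}

For such an interval $N$ is lax monoidal, so the Segal spaces $\EE(A,B)=N[A,B]$ are the hom-objects of an enrichment of $\EE$. Finite limits and colimits are conical, and for $K$ in $\FF$ we have
\begin{align*}
  \EE(A\tensor|K|,B)\simeq\EE(A,B)^{K}\simeq\EE\bigl(A,[|K|,B]\bigr).
\end{align*}
Thus $\EE$ has finite tensors and cotensors. Comparison of Theorems \ref{theorem:strict} and \ref{theorem:weak} will show that Definition \ref{def:weak_rep} agrees with Warren's for strict intervals in ordinary categories.

\subsection{Deformations}\label{section:deformations}

In Sections \ref{section:deformations}--\ref{section:comparison} we assume that $I$ is a weak interval which, in $h\EE$, is cocommutative and has a normal meet and a normal join.

For an object $A$, put $A_{0}=\Map(U,A)$ and $A_{1}=\Map(I,A)$, and let $A(x,y)$ be the fibre of $A_{1}\to A_{0}\times A_{0}$ at $(x,y)$. The map $\cocomp$ induces a composition $A_{1}\times_{A_{0}}A_{1}\to A_{1}$ over $A_{0}\times A_{0}$, natural in $A$. An arrow is now called \myemph{constant} if it lies in the component of $A_{1}$ of some $xi$.

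\begin{lemma}\label{lemma:units}
  Let $e\in A(x,y)$ be constant. Then $-\cdot e\colon A(y,z)\to A(x,z)$ is an equivalence, and it commutes up to homotopy with the maps from these spaces to $A_{1}$. The same holds for $e\cdot-$.
\end{lemma}
\begin{proof}
  For fixed $z$, both assertions depend only on the component of $e$ in $A_{1}$. For $e=xi$ they follow from the counit laws.
\end{proof}

\begin{definition}
  A pair of maps $j\colon A\to B$ and $r\colon B\to A$ is a \myemph{left deformation} if there is a map $H\colon B\tensor I\to B$ such that, in $h\EE$,
  \begin{gather*}
    rj=1_{A},\qquad H(B\tensor\bot)=jr,\qquad H(B\tensor\top)=1_{B},\\
    H(j\tensor I)=j\tensor i,\qquad rH=r\tensor i.
  \end{gather*}
  A \myemph{right deformation} is defined by exchanging $\bot$ and $\top$.
\end{definition}

The normal meet makes $(\bot,i)$ a left deformation, and the normal join makes $(\top,i)$ a right deformation. If $(j,r)$ is a deformation, then $(C\tensor j,C\tensor r)$ and $([r,C],[j,C])$ are deformations of the same kind, as one sees by tensoring or transposing $H$ in $h\EE$.

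The next lemma is the step which turns equations in $h\EE$ into equivalences of spaces. The difficulty is that the homotopy between $\Delta$ and $\tau\Delta$ need not fix endpoints.

\begin{lemma}\label{lemma:deformation}
  Let $(j,r)$ be a left deformation, and let $B_{0}'$ be the union of the components of $B_{0}$ which meet the image of $j$. Then
  \begin{align*}
    r\colon B(x,y)\to A(rx,ry)
  \end{align*}
  is an equivalence whenever $x\in B_{0}'$. For a right deformation the same holds whenever $y\in B_{0}'$.
\end{lemma}
\begin{proof}
  The second statement is the first one for the reversed interval. For the first, choose homotopies identifying the two ends of $H$ with $jr$ and $1_{B}$. Then $H$ gives a family of arrows $\eta_{y}\in B(jry,y)$ parametrized by $y\in B_{0}$. The arrow $r\eta_{y}$ is constant for all $y$, and $\eta_{x}$ is constant for $x\in B_{0}'$. For an arrow $f$ from $x$ to $y$, the square $H(f\tensor I)$ has boundary $(jrf,f,\eta_{x},\eta_{y})$. Precomposing it with a homotopy $\Delta\simeq\tau\Delta$ shows that
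  \begin{align}\label{eq:free}
    f\mapsto f\cdot\eta_{x}\qquad\text{and}\qquad f\mapsto\eta_{y}\cdot jrf
  \end{align}
  are homotopic as maps $B_{1}\to B_{1}$.

  Let $E$ and $T$ be the spaces over $B_{0}'\times B_{0}$ with fibres $B(x,y)$ and $A(rx,ry)$ respectively, and let $p\colon E\to T$ be induced by $r$. We must show that $p$ is an equivalence. Since $-\cdot\eta_{x}$ is a fibrewise equivalence, the formula
  \begin{align*}
    s(a)\cdot\eta_{x}\simeq\eta_{y}\cdot ja
  \end{align*}
  defines a map $s\colon T\to E$ over $B_{0}'\times B_{0}$. Applying $r$ gives $ps(a)\cdot r\eta_{x}\simeq r\eta_{y}\cdot rja$. As $rj$ is an equivalence and $r\eta_{x}$ and $r\eta_{y}$ are constant, $ps$ is an equivalence. Hence $p$ has a section.

  Let $Z$ be the fibre of $p$ at $(x,y,a)$, based by this section. By Lemma \ref{lemma:units}, the map $Z\to B_{1}$ is homotopic to the restriction of the first map in (\ref{eq:free}), and therefore to the restriction of the second. On $Z$ the second is homotopic to the constant map with value $\eta_{y}\cdot ja$. Since $E$ is a union of components of $B_{1}$, the map $Z\to E$ is null-homotopic. On the other hand, the section makes the connecting maps in the long exact sequence of $p$ trivial. So $\pi_{n}Z\to\pi_{n}E$ has trivial kernel for all $n\geq 0$, and $Z$ is contractible.
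\end{proof}

\begin{lemma}\label{lemma:boxes}
  Suppose given, in an object $A$, the sides $f,g,a$ of a square, matching at the corners, with $f$ constant. Then the space of squares extending them is contractible. The same holds for $f,g,b$ with $g$ constant, for $a,b,f$ with $a$ constant, and for $a,b,g$ with $b$ constant.
\end{lemma}
\begin{proof}
  The first space is the fibre at $a$ of $[I,A](f,g)\to A(f\bot,g\bot)$. This map is an equivalence by Lemma \ref{lemma:deformation} applied to $([i,A],[\bot,A])$. The second case uses $([i,A],[\top,A])$, and the other two follow by precomposing with $\tau$.
\end{proof}

\begin{lemma}\label{lemma:attach}
  Let $j\colon A\to B$ be the pushout of $\bot$ along a point $x\colon U\to A$, and let $r=[1_{A},xi]\colon B\to A$. Then $(j,r)$ is a left deformation. With $\top$ in place of $\bot$ it is a right deformation.
\end{lemma}
\begin{proof}
  Let $M\to B\tensor I$ be the pushout-product of $j$ with $U+U\to I$. It is a cobase change of the pushout-product $\Lambda\to I\tensor I$ of $\bot$ with $U+U\to I$, and $\Lambda$ is the union of the sides $f,g,a$ of the square. Collapsing $A\tensor I$ by $A\tensor i$ gives a map $M\to B+_{A}B$. Both $jr$ and $1_{B}$ are endomorphisms of the retract diagram $A\to B\to A$ fixing $A$. Hence the composite
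  \begin{align*}
    k\colon M\longrightarrow B+_{A}B\xrightarrow{\;[jr,1_{B}]\;}B
  \end{align*}
  is defined, and $rk$ is homotopic to the restriction of $r\tensor i$ to $M$.

  On the side $f$ of $\Lambda$, the map $k$ is the constant arrow $jxi$. By Lemma \ref{lemma:boxes}, $k$ extends to a map $H\colon B\tensor I\to B$. By the same lemma, the space of extensions of $rk$ is contractible, so $rH\simeq r\tensor i$. The remaining equations hold by the construction of $k$. The case of $\top$ is dual.
\end{proof}

\subsection{The coherent interval}\label{section:coherent}

We use the standard constructions of symmetric monoidal $\infty$-categories from \cite[\S\S2.2.2, 4.1.7, 4.8.1]{HA}. The slice $\EE'=\EE_{/U}$ is symmetric monoidal with terminal unit. The forgetful functor to $\EE$ is symmetric monoidal and creates colimits. We regard $U+U\to I$ as a map of $\EE'$.

Let $\PP$ be the category of finite products of the posets $[n]$ and all monotone maps, with its cartesian monoidal structure. The functor $\PP\to\EE'$ sending $Q$ to $\coprod_{q\in Q}U$ is symmetric monoidal. Pulling back the domain functor along it gives a symmetric monoidal $\infty$-category
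\begin{align*}
  \GG=\PP\times_{\EE'}\Fun([1],\EE').
\end{align*}
An object $(Q,X)$ of $\GG$ is an object $X$ of $\EE'$ with points $v_{q}$, called its \myemph{vertices}, indexed by $q\in Q$. The projections $(Q,X)\mapsto X$ and $\pi\colon(Q,X)\mapsto Q$ are symmetric monoidal.

\begin{definition}
  An object $(Q,X)$ is \myemph{thin} if, for all $p\leq q$ in $Q$, the space of maps $I\to X$ in $\EE'$ with endpoints $v_{p}$ and $v_{q}$ is contractible.
\end{definition}

This space is the fibre at $i$ of the map $X(v_{p},v_{q})\to U(1_{U},1_{U})$ formed in $\EE$. Let $I_{n}$ be the result of gluing $n$ copies of $I$ end to end, with its $n+1$ evident vertices. For $Q=[n_{1}]\times\dots\times[n_{k}]$, let $(Q,I_{Q})$ be the tensor product of the objects $([n_{l}],I_{n_{l}})$.

\begin{lemma}\label{lemma:thin}
  Each $(Q,I_{Q})$ is thin.
\end{lemma}
\begin{proof}
  We show that $I_{Q}(v_{p},v_{q})\to U(1_{U},1_{U})$ is an equivalence for $p\leq q$. By Lemma \ref{lemma:attach}, adding a segment at the upper end of one tensor factor gives a left deformation, and adding one at the lower end gives a right deformation. In either case the inclusion $j$ induces equivalences on all spaces of arrows, by Lemma \ref{lemma:deformation} and the equation $rj=1$. We may therefore replace $Q$ by $\{t:p\leq t\leq q\}$ and assume that $p$ is least.

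  Now $I_{Q}\to U$ is the composite of the retractions which collapse the uppermost segments one at a time. At each stage the least vertex lies in the image of the inclusion. So Lemma \ref{lemma:deformation} applies to each retraction.
\end{proof}

If $(Q,X)$ is thin and $\theta\colon[n]\to Q$ is monotone, then the space of maps $([n],I_{n})\to(Q,X)$ over $\theta$ is a product of $n$ contractible spaces, one for each segment. In particular, $\pi$ restricts to an equivalence from the full subcategory on the objects $([n],I_{n})$ to $\simplex$. Its inverse gives a cosimplicial object $I_{\bullet}$ of $\EE'$.

\begin{lemma}\label{lemma:coherent}
  The image of $I_{\bullet}$ in $\EE$ is a coherent interval with underlying weak interval $I$.
\end{lemma}
\begin{proof}
  By the contractibility just noted, the inclusions of vertices and of consecutive edges in $[n]$ are sent to the pushout diagram defining $I_{n}$. This gives the Segal condition. The codegeneracy $I\to U$ is $i$. By a counit law, the image of $\cocomp\in I_{2}(v_{0},v_{2})$ in $U(1_{U},1_{U})$ is $i\cdot i\simeq i$. So $\cocomp$ lifts to $\EE'$ with the same endpoints, and by thinness it is homotopic under $U+U$ to the inner coface.
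\end{proof}

Let $|-|\colon\FF\to\EE'$ be the realization of $I_{\bullet}$. Define a section $L\colon\PP\to\GG$ of $\pi$ by $LQ=(Q,|Q|)$, with vertices induced by the inclusion of the vertex set into the nerve of $Q$.

\begin{lemma}\label{lemma:initial}
  If $(Q',X)$ is thin, then $\pi\colon\Map_{\GG}\bigl(LQ,(Q',X)\bigr)\to\PP(Q,Q')$ is an equivalence.
\end{lemma}
\begin{proof}
  Put $W=\Map_{\EE'}(I_{\bullet},X)$. The fibre over $\theta\colon Q\to Q'$ is the space of maps $Q\to W$ extending $q\mapsto v_{\theta q}$ on vertices. This is the space of sections of
  \begin{align*}
    Q\times_{\cosk_{0}W}W\to Q.
  \end{align*}
  In degree $n$, each fibre of this map is a space of maps $([n],I_{n})\to(Q',X)$ over a fixed monotone map, and so is contractible. The map is therefore an equivalence.
\end{proof}

\subsection{The comparison of products}\label{section:comparison}

The functor $G\colon\simplex\times\simplex\to\GG$ given by $G(m,n)=L[m]\tensor L[n]$ has thin values by Lemma \ref{lemma:thin}. A space of natural transformations is the end of the corresponding mapping spaces \cite[\S5]{GHN}. So by Lemma \ref{lemma:initial} the identity of $\pi G$ lifts uniquely to a transformation $L\pi G\to G$. This gives natural maps
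\begin{align*}
  c_{m,n}\colon\bigl|[m]\times[n]\bigr|\to I_{m}\tensor I_{n}.
\end{align*}
By uniqueness, these are the unit constraints when $m=0$ or $n=0$.

\begin{proposition}\label{prop:comparison}
  The maps $c_{m,n}$ are equivalences.
\end{proposition}
\begin{proof}
  Fix $A$ in $\EE$ and consider the induced map of bisimplicial spaces
  \begin{align*}
    \Phi\colon X_{m,n}=\Map(I_{m}\tensor I_{n},A)\longrightarrow Y_{m,n}=\Map([m]\times[n],NA).
  \end{align*}
  Both sides satisfy the Segal condition in each variable. For $Y$, this is because every exponential of a Segal space is a Segal space \cite[Theorem 7.1]{Rezk}. As $\Phi$ is an equivalence when $mn=0$, it suffices to show that its fibre $X_{\sigma}$ at each $\sigma\in Y_{1,1}$ is contractible.

  Suppose first that $\sigma$ has a constant side, say $f$. A point of $Y_{1,1}$ is a boundary together with a homotopy $b\cdot f\simeq g\cdot a$ relative to endpoints. Since $-\cdot f$ is an equivalence, the fibre of $Y_{1,1}$ over the three sides $f,g,a$ is contractible. So is the corresponding fibre of $X_{1,1}$, by Lemma \ref{lemma:boxes}. Hence $X_{\sigma}$ is contractible. The other three sides are treated in the same way.

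  For general $\sigma$ we imitate the array (\ref{eq:array}). Let $w\colon[2]\times[2]\to[1]\times[1]$ be the monotone map whose value at $(s,t)$ is the entry in column $s$ and row $t$ of
  \begin{align*}
    \begin{matrix} 00 & 00 & 10\\ 01 & 01 & 11\\ 01 & 11 & 11 \end{matrix}
  \end{align*}
  For non-empty $S,T\subseteq[2]$, let $X(S,T)$ be the fibre of $\Phi$ at the restriction of $\sigma w$ to $S\times T$. Then $X(02,02)=X_{\sigma}$. The Segal conditions give
  \begin{align*}
    X(012,T)\simeq X(01,T)\times X(12,T),\qquad X(S,012)\simeq X(S,01)\times X(S,12).
  \end{align*}
  By the previous paragraph, the spaces
  \begin{align*}
    X(01,01),\quad X(01,12),\quad X(12,12),\quad X(02,12),\quad X(01,02),\quad X(12,02)
  \end{align*}
  are contractible. In particular, the restriction $\rho\colon X(012,012)\to X(02,02)$ factors through the contractible space $X(012,02)$. It is now enough to show that $\rho$ is an equivalence, since $X_{\sigma}$ is then a retract of a contractible space.

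  The restriction of $\sigma w$ to $012\times01$ is a degeneracy of $\sigma$. The corresponding degeneracy of $X$ gives a common section of the two maps
  \begin{align*}
    X(12,01)\longleftarrow X(012,01)\longrightarrow X(02,01).
  \end{align*}
  The left one is an equivalence because $X(01,01)$ is contractible, and hence so is the right one. The map $X(012,12)\to X(02,12)$ is a map of contractible spaces. Taking the product, we see that $X(012,012)\to X(02,012)$ is an equivalence.

  Likewise, the restriction of $\sigma w$ to $02\times012$ is a degeneracy of $\sigma$, so the maps
  \begin{align*}
    X(02,01)\longleftarrow X(02,012)\longrightarrow X(02,02)
  \end{align*}
  have a common section. The left one is an equivalence because $X(02,12)$ is contractible, and hence so is the right one. Thus $\rho$ is a composite of two equivalences.
\end{proof}

\subsection{The characterization in the weak case}

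We now drop the standing assumptions on $I$ and prove the main theorem.

\begin{theorem}\label{theorem:weak}
  For a weak interval $I$ in $\EE$, the following are equivalent:
  \begin{enumerate}
  \item $I$ is representable.
  \item In $h\EE$, the triple $(I,\Delta,i)$ is a cocommutative comonoid and $I$ is a lattice.
  \item In $h\EE$, we have $\Delta=\tau\Delta$ and $I$ has a meet and a join with $i\meet=i\tensor i=i\join$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume (1). The map $[\bot\tensor I,I\tensor\top]$ is the realization of the simplex $00<01<11$ of $[1]\times[1]$. So $\Delta$ is the realization of the diagonal of $[1]$. Since $[1]$ is a lattice in $\FF$, (2) follows. The proof of Lemma \ref{lemma:associative}, read in $h\EE$, shows that (2) implies (3).

  Assume (3), and let $I_{\bullet}$ be the coherent interval of Lemma \ref{lemma:coherent}. Both $|K\times K'|$ and $|K|\tensor|K'|$ preserve finite colimits in each variable. By Proposition \ref{prop:comparison}, $c$ therefore extends to a natural equivalence between them on $\FF\times\FF$. Naturality with respect to vertices gives
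  \begin{align*}
    L(Q\times Q')\simeq LQ\tensor LQ'
  \end{align*}
  in $\GG$. This has two consequences. First, the full subcategory $\GG_{0}$ of objects equivalent to some $LQ$ is closed under the tensor product, and it contains the unit $L[0]$. Second, $LQ\simeq(Q,I_{Q})$, so $LQ$ is thin by Lemma \ref{lemma:thin}. By Lemma \ref{lemma:initial}, the symmetric monoidal functor $\pi\colon\GG_{0}\to\PP$ is then an equivalence. Its inverse $L$ is accordingly symmetric monoidal, and so is the functor $\PP\to\EE$ sending $Q$ to $|Q|$.

  It remains to pass from $\PP$ to $\FF$. After enlarging the universe, embed $\EE$ in the presentably symmetric monoidal $\infty$-category $\Ind(\EE)$. The embedding is symmetric monoidal and preserves finite colimits. By the universal property of Day convolution, $Q\mapsto|Q|$ extends to a cocontinuous symmetric monoidal functor $F\colon\mathcal{P}(\PP)\to\Ind(\EE)$. Day convolution here is the cartesian product, since $\PP$ is cartesian. The underlying functor of $F$ is restriction $\mathcal{P}(\PP)\to\mathcal{P}(\simplex)$ followed by realization, because both functors are cocontinuous and they agree on $\PP$. Restriction preserves products and has a fully faithful right adjoint, so it is a symmetric monoidal localization. Hence $F$ descends to a symmetric monoidal structure on the realization $\mathcal{P}(\simplex)\to\Ind(\EE)$. Restricting to $\FF$ gives (1).
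\end{proof}

\begin{corollary}\label{cor:weak_cartesian}
  If $\EE$ is cartesian closed, then a weak interval is representable if and only if it has a meet and a join in $h\EE$.
\end{corollary}
\begin{proof}
  By the counit laws, both components of $\Delta$ are the identity in $h\EE$, so $\Delta=\tau\Delta$. Normality holds because $U$ is terminal.
\end{proof}

\begin{remark}
  Applied to an ordinary category, Theorem \ref{theorem:weak} shows that the coassociative law is a consequence of the other interval axioms and condition (3).
\end{remark}

\begin{example}\label{example:additive}
  Let $\EE$ be additive and let $e\colon U\to V$ be any map. Put $I=U\oplus V$, with $\bot=(1,0)$, $\top=(1,e)$ and $i$ the projection. An arrow from $x$ to $y$ is a map $h$ out of $V$ with a homotopy $he\simeq y-x$, and addition of such maps makes $I$ a weak interval.

  The maps $\Delta$ and $\tau\Delta$ differ only in their components $V\to V\tensor V$, which are $V\tensor e$ and $e\tensor V$. A normal meet amounts to a map $m\colon V\tensor V\to V$ which is a retraction of both in $h\EE$. It gives a normal join which is $\bot$ on $U$, the inclusion on each of the two summands $V$, and $-m$ on $V\tensor V$. So $I$ is representable if and only if $V\tensor e=e\tensor V$ and this map has a retraction $m$. In that case
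  \begin{align*}
    (V\tensor e)m=(m\tensor V)(V\tensor V\tensor e)=(m\tensor V)(V\tensor e\tensor V)=1,
  \end{align*}
  so $V\tensor e$ is an equivalence and $e$ is an idempotent object. Conversely, an idempotent object is the unit of an algebra whose multiplication is an equivalence \cite[\S4.8.2]{HA}, and so it satisfies the criterion.

  In particular, every smashing localization of spectra gives a representable weak interval, and $\mathbb{Z}\oplus\mathbb{Q}$ is a representable strict interval in abelian groups. The latter is a cocommutative interval, other than $U$ and $U+U$, for a non-cartesian tensor product. The existence of such intervals was left open at the end of \cite[\S1.4]{Warren}.
\end{example}

\end{document}
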